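# Virtual Artin groups and the parabolic subgroups of Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta$ be a Coxeter graph of spherical type whose labels are prime, for instance of type $A$, $D$, $E$ or $H$. We prove that the virtual Artin group $\mathrm{VA}[\Delta]$ is a virtual retract of $\mathrm{VA}[\Gamma]$ for every finite Coxeter graph $\Gamma$ containing $\Delta$ as a full subgraph. This gives $\mathrm{VA}[\Delta]$ a universal property: a homomorphism defined on $A[\Delta]$ virtually extends to all Artin groups having $A[\Delta]$ as a parabolic subgroup if and only if it virtually extends to $\mathrm{VA}[\Delta]$. We deduce two results on arbitrary finitely generated Artin groups. A parabolic subgroup which is a braid group inherits its full profinite topology, and it is a virtual retract if it has at most six strands.

## 1. Introduction

Kauffman [Kau] enlarged the braid group $B_n$ to the virtual braid group $\mathrm{VB}_n$ by adding crossings that only permute the strands. Several familiar actions of $B_n$ survive this enlargement, among them Artin's action on the free group $F_n$ [FRR] and the actions defined by solutions of the Yang–Baxter equation. We show that, up to finite index, whatever extends from $B_n$ to $\mathrm{VB}_n$ also extends to every Artin group having $B_n$ as a parabolic subgroup.

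All Coxeter graphs in this paper are finite. Let $\Gamma$ be a Coxeter graph with Coxeter matrix $(m_{s,t})_{s,t\in S}$. We write $\mathrm{Prod}_R(b,a,m)$ for the alternating word $\cdots aba$ of length $m$. The Artin group $A[\Gamma]$ has generators $\sigma_s$, $s\in S$, and a relation
$$\mathrm{Prod}_R(\sigma_t,\sigma_s,m_{s,t})=\mathrm{Prod}_R(\sigma_s,\sigma_t,m_{s,t})$$
for each pair $s\ne t$ with $m_{s,t}\neq\infty$. The Coxeter group $W[\Gamma]$ is its quotient by the relations $\sigma_s^2=1$, and $s$ denotes the image of $\sigma_s$. For $X\subset S$, let $\Gamma_X$ be the full subgraph on $X$. The group $A[\Gamma_X]$ embeds in $A[\Gamma]$ [Lek], and its conjugates are the *parabolic subgroups of type* $\Gamma_X$.

**Definition** (Bellingeri–Paris–Thiel [BPT]). The *virtual Artin group* $\mathrm{VA}[\Gamma]$ is generated by elements $\sigma_s$ satisfying the relations of $A[\Gamma]$ and elements $\tau_s$ satisfying those of $W[\Gamma]$, subject to
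$$\mathrm{Prod}_R(\tau_s,\tau_t,m_{s,t}-1)\,\sigma_s=\sigma_r\,\mathrm{Prod}_R(\tau_s,\tau_t,m_{s,t}-1)$$
for $s\neq t$ with $m_{s,t}\neq\infty$. Here $r=s$ when $m_{s,t}$ is even, and $r=t$ otherwise.

Let $K$ be a subgroup of a group $G$. A homomorphism $f:K\to H$ *virtually extends* to $G$ if it extends to a finite index subgroup of $G$ containing $K$. When the identity of $K$ virtually extends, $K$ is a *virtual retract* of $G$ (see Long–Reid [LR]).

Parabolic subgroups of Artin groups are now well understood in several respects. They are convex (Charney–Paris [CP]), and a recent preprint of OpenAI [OAI] shows that they are closed under intersection. Gálvez Mateos–Gavazzi–Paris [GGP] study their analogues in virtual Artin groups. The closest precedent for our construction is the retraction of Godelle–Paris [GP] from the pure Artin group of $\Gamma$ onto that of $\Gamma_X$, which forgets the roots outside the root system of $\Gamma_X$. When $W[\Gamma]$ is infinite, the pure Artin group has infinite index, so this retraction does not by itself produce finite quotients or finite dimensional representations of $A[\Gamma]$.

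We make the forgetting periodic: we keep every root that is congruent, modulo a suitable integer $q$, to a root of $\Gamma_X$. Colouring the walls of a Coxeter group by means of a finite quotient is an idea familiar from Haglund–Wise [HW]. The new point is that the resulting homomorphism takes its values in the *virtual* Artin group of $\Gamma_X$.

A Coxeter graph is called *prime* if $m_{s,t}$ is a prime number for all $s\neq t$, the value $2$ being allowed. The connected prime graphs of spherical type are $A_n$, $D_n$, $E_6$, $E_7$, $E_8$, $H_3$, $H_4$, and $I_2(p)$ for $p\geq5$ prime.

In Section 2 we study the reduction of the root system modulo $q$. In Section 3 we prove that $\mathrm{VA}[\Gamma_X]$ is a virtual retract of $\mathrm{VA}[\Gamma]$ whenever $\Gamma_X$ is prime of spherical type, with no hypothesis on $\Gamma$ (Theorem 3.2). The universal property follows (Corollary 3.3). In Section 4 we show that every Artin group induces the full profinite topology on its parabolic subgroups of type $A$ (Theorem 4.2). In Section 5 we show that parabolic subgroups of type $A_n$ with $n\le5$, or $I_2(p)$ with $p$ prime, are virtual retracts (Theorem 5.1).

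These results fall short of the questions that motivate them. We do not decide whether all Artin groups are linear, or good in the sense of Serre. Nor do we decide whether all parabolic subgroups are virtual retracts. For each prime spherical type, we reduce that last question to a single ambient group.

## 2. The root system modulo $q$

Let $\Gamma$ be a Coxeter graph and set $W=W[\Gamma]$. Let $V$ be the real vector space with basis $\{\alpha_s\mid s\in S\}$. It carries the symmetric bilinear form given by $\langle\alpha_s,\alpha_t\rangle=-2\cos(\pi/m_{s,t})$, which is read as $-2$ when $m_{s,t}=\infty$. The group $W$ acts faithfully on $V$, preserving the form, by $s(v)=v-\langle v,\alpha_s\rangle\alpha_s$. Its root system is
$$\Phi=\{w(\alpha_s)\mid w\in W,\ s\in S\}.$$
For $\beta\in\Phi$ we set $r_\beta(v)=v-\langle v,\beta\rangle\beta$.

For $X\subset S$, let $W_X$ be the subgroup generated by $X$, let $V_X$ be the span of $\{\alpha_s\mid s\in X\}$, and let $\Phi_X=\{w(\alpha_s)\mid w\in W_X,\ s\in X\}$. These are the Coxeter group, the vector space and the root system of $\Gamma_X$. The graph $\Gamma_X$ is of *spherical type* if $W_X$ is finite, or equivalently if the form is positive definite on $V_X$.

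A *dihedral subsystem* of $\Phi$ is a set $\Psi=w(\Phi_{\{s,t\}})$, where $w\in W$, $s\neq t$ and $m=m_{s,t}\neq\infty$. It spans a Euclidean plane, in which its $2m$ roots are the vertices of a regular $2m$-gon centred at $0$. We call $m$ its *label*.

The following is standard.

**Lemma 2.1.** *Suppose that $\Gamma_X$ is of spherical type, and let $P\subset V_X$ be a plane spanned by two roots of $\Phi_X$. Then $\Phi_X\cap P$ is a dihedral subsystem of $\Phi_X$.*

*Proof.* The roots of $\Phi_X\cap P$ are those whose reflections fix a generic point of the orthogonal complement of $P$ in $V_X$. The stabilizer of a point of $V_X$ has the form $uW_Yu^{-1}$ with $u\in W_X$ and $Y\subset X$ [Hum, Section 1.12]. Hence $\Phi_X\cap P=u(\Phi_Y)$. This set spans $P$, so $|Y|=2$. ∎

Let $R$ be the subring of $\mathbb R$ generated by the numbers $\langle\alpha_s,\alpha_t\rangle$. These are algebraic integers, so $R$ is a free abelian group of finite rank. Set $Q=\bigoplus_{s\in S}R\alpha_s$. Then $Q$ is $W$-invariant, it contains $\Phi$, and $\langle Q,Q\rangle\subset R$. Consider
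$$E=\{2,-2\}\cup\{\langle\beta,\gamma\rangle\mid \beta,\gamma\text{ lie in a common dihedral subsystem}\}\subset R.$$
This set is finite, because there are finitely many $W$-orbits of dihedral subsystems. We can therefore fix an integer $q\ge1$ such that
$$\text{distinct elements of }E\text{ have distinct images in }R/qR.\tag{2.1}$$
We write $\equiv$ for congruence modulo $qQ$ in $Q$, and also for congruence modulo $qR$ in $R$.

**Example.** If $m_{s,t}\in\{2,3,\infty\}$ for all $s\ne t$, then $R=\mathbb Z$ and $E\subset\{0,\pm1,\pm2\}$. One can take $q=5$.

For the rest of this section, let $X\subset S$ be such that $\Gamma_X$ is prime of spherical type. By Lemma 2.1, $\langle\beta,\gamma\rangle\in E$ for all $\beta,\gamma\in\Phi_X$.

**Lemma 2.2.** *Two congruent roots of $\Phi_X$ are equal.*

*Proof.* If $\beta\equiv\gamma$, then $\langle\beta,\gamma\rangle\equiv\langle\beta,\beta\rangle=2$. By (2.1), $\langle\beta,\gamma\rangle=2$, hence $\langle\beta-\gamma,\beta-\gamma\rangle=0$. The form is positive definite on $V_X$, so $\beta=\gamma$. ∎

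Let $\Omega$ be the set of roots of $\Phi$ that are congruent to a root of $\Phi_X$. By Lemma 2.2 there is a unique map $\theta:\Omega\to\Phi_X$ such that $\theta(\beta)\equiv\beta$. It is the identity on $\Phi_X$.

Let $N$ be the kernel of the action of $W$ on the finite set $Q/qQ$, and set $W'=NW_X$.

**Lemma 2.3.** *The subgroup $W'$ has finite index in $W$, and there is a retraction $\varrho:W'\to W_X$ with kernel $N$. The set $\Omega$ is $W'$-invariant, and*
$$\theta(w(\beta))=\varrho(w)(\theta(\beta))\quad\text{for all }w\in W',\ \beta\in\Omega.$$

*Proof.* The subgroup $N$ is normal and of finite index. By Lemma 2.2, an element of $N\cap W_X$ fixes every root of $\Phi_X$, so it is trivial. Thus $W'=N\rtimes W_X$, which defines $\varrho$.

Let $w=nu$ with $n\in N$ and $u\in W_X$, and let $\beta\in\Omega$. Then $w(\beta)\equiv u(\beta)\equiv u(\theta(\beta))$, and the last root lies in $\Phi_X$. ∎

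The next proposition is the key step.

**Proposition 2.4.** *Let $\Psi$ be a dihedral subsystem of $\Phi$, and let $P$ be the plane it spans. One of the following holds.*

1. *The set $\Psi\cap\Omega$ is contained in $\{\beta,-\beta\}$ for some $\beta\in\Psi$.*
2. *The restriction of $\theta$ to $\Psi\cap\Omega$ extends to a linear isometric embedding $P\to V_X$, and $\theta(\Psi\cap\Omega)$ is a dihedral subsystem of $\Phi_X$.*

*Proof.* Set $\Sigma=\Psi\cap\Omega$. Assume that (1) fails, so that $\Sigma$ spans $P$.

*Claim 1.* The map $\theta|_\Sigma$ extends to a linear isometric embedding $P\to V_X$.

*Proof of Claim 1.* Let $\beta,\gamma\in\Sigma$. The numbers $\langle\beta,\gamma\rangle$ and $\langle\theta(\beta),\theta(\gamma)\rangle$ are congruent, and both lie in $E$. By (2.1) they are equal. Consequently, for any real numbers $c_\beta$, the vectors $\sum_{\beta\in\Sigma}c_\beta\beta$ and $\sum_{\beta\in\Sigma}c_\beta\theta(\beta)$ have the same norm. Since the form is positive definite on $P$ and on $V_X$, one of these vectors vanishes if and only if the other does. This proves Claim 1.

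Let $P_0$ be the image of $P$. By Lemma 2.1, $\Psi_0=\Phi_X\cap P_0$ is a dihedral subsystem of $\Phi_X$. Its label $p$ is prime by hypothesis.

*Claim 2.* We have $\theta(\Sigma)=\Psi_0$.

*Proof of Claim 2.* For $\beta,\gamma\in\Sigma$, the root $r_\beta(\gamma)$ lies in $\Psi$, and
$$r_\beta(\gamma)=\gamma-\langle\gamma,\beta\rangle\beta\equiv r_{\theta(\beta)}(\theta(\gamma))\in\Phi_X.$$
So $r_\beta(\gamma)\in\Sigma$, and its image under $\theta$ is $r_{\theta(\beta)}(\theta(\gamma))$. Thus $\theta(\Sigma)$ is a subset of $\Psi_0$ that spans $P_0$ and is invariant under the reflections in its own elements. In particular, it is invariant under $v\mapsto-v$.

Two independent roots of $\theta(\Sigma)$ make an angle $k\pi/p$ with $0<k<p$. The product of their reflections is a rotation of angle $\pm2k\pi/p$, which has order $p$ because $p$ is prime. If $p$ is odd, this rotation and $v\mapsto-v$ generate a group acting transitively on $\Psi_0$. If $p=2$, the two roots and their opposites already exhaust $\Psi_0$. This proves Claim 2 and the proposition. ∎

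**Remark.** In case (2), the set $\Psi\cap\Omega$ may be smaller than $\Psi$. This causes no difficulty below, which is why no condition is needed on the labels of $\Gamma$ outside $X$.

## 3. Virtual retractions and the universal property

We first recall the results of [BPT] that we use. Let $\pi_P,\pi_K:\mathrm{VA}[\Gamma]\to W$ be defined by
$$\pi_P(\sigma_s)=\pi_P(\tau_s)=\pi_K(\tau_s)=s,\qquad \pi_K(\sigma_s)=1.$$
Their kernels are denoted $\mathrm{PVA}[\Gamma]$ and $\mathrm{KVA}[\Gamma]$. The map $s\mapsto\tau_s$ is a section of both, and we use it to view $W$ as a subgroup of $\mathrm{VA}[\Gamma]$.

For $\beta=w(\alpha_s)\in\Phi$, the elements
$$\zeta_\beta=w\,\tau_s\sigma_s\,w^{-1},\qquad \delta_\beta=w\,\sigma_s\,w^{-1}$$
depend only on $\beta$ [BPT, Lemma 2.2]. In particular $w\zeta_\beta w^{-1}=\zeta_{w(\beta)}$ for all $w\in W$ and $\beta\in\Phi$.

Let $\Psi$ be a dihedral subsystem with label $m$. Choose an open half-plane in the span of $\Psi$, bounded by a line through $0$ that contains no root. List the roots of $\Psi$ in this half-plane in angular order, in either direction. We call the resulting sequence $(\beta_1,\dots,\beta_m)$ a *fan* of $\Phi$. A dihedral group acts transitively on its chambers, so the fans are exactly the sequences
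$$\beta,\quad r_\beta(\gamma),\quad r_\beta r_\gamma(\beta),\quad\dots,\quad\gamma$$
of length $m_{s,t}$, where $\beta=w(\alpha_s)$, $\gamma=w(\alpha_t)$, $s\ne t$ and $m_{s,t}\ne\infty$.

**Theorem 3.1** ([BPT, Theorems 2.3 and 2.6, Corollary 2.4, Lemma 2.5]).

1. *The group $\mathrm{PVA}[\Gamma]$ has a presentation with generators $\zeta_\beta$, $\beta\in\Phi$, and one relation*
$$\zeta_{\beta_1}\zeta_{\beta_2}\cdots\zeta_{\beta_m}=\zeta_{\beta_m}\cdots\zeta_{\beta_2}\zeta_{\beta_1}\tag{3.1}$$
*for each fan $(\beta_1,\dots,\beta_m)$.*
2. *The group $\mathrm{KVA}[\Gamma]$ is an Artin group with standard generators $\delta_\beta$, $\beta\in\Phi$. The label of a pair of distinct roots is $m_{s,t}$ if the pair has the form $\{w(\alpha_s),w(\alpha_t)\}$, and it is $\infty$ otherwise. The natural map $A[\Gamma]\to\mathrm{VA}[\Gamma]$ identifies $A[\Gamma]$ with the parabolic subgroup of $\mathrm{KVA}[\Gamma]$ generated by the elements $\delta_{\alpha_s}=\sigma_s$.*

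We can now prove the main result.

**Theorem 3.2.** *Let $\Gamma$ be a Coxeter graph, and let $X\subset S$ be such that $\Gamma_X$ is prime of spherical type. Then the natural homomorphism $j:\mathrm{VA}[\Gamma_X]\to\mathrm{VA}[\Gamma]$ is injective, and its image is a virtual retract.*

*More precisely, with $W'$ as in Lemma 2.3, there is a homomorphism*
$$\rho:\pi_P^{-1}(W')\longrightarrow\mathrm{VA}[\Gamma_X]$$
*such that $\rho\circ j=\mathrm{id}$.*

*Proof.* We denote the generators of $\mathrm{PVA}[\Gamma_X]$ by $\zeta^X_\beta$, $\beta\in\Phi_X$. For $\beta\in\Phi$, set
$$\rho(\zeta_\beta)=\begin{cases}\zeta^X_{\theta(\beta)}&\text{if }\beta\in\Omega,\\ 1&\text{if }\beta\notin\Omega.\end{cases}$$

We first check that this assignment respects (3.1). Let $(\beta_1,\dots,\beta_m)$ be the fan defined by a dihedral subsystem $\Psi$ and a half-plane $H$. Let $(\gamma_1,\dots,\gamma_k)$ be the subsequence of its terms that lie in $\Omega$. We must prove that
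$$\zeta^X_{\theta(\gamma_1)}\cdots\zeta^X_{\theta(\gamma_k)}=\zeta^X_{\theta(\gamma_k)}\cdots\zeta^X_{\theta(\gamma_1)}.\tag{3.2}$$

In case (1) of Proposition 2.4 we have $k\le1$, since $H$ does not contain two opposite vectors. Then (3.2) is trivial.

In case (2), the map $\theta$ extends to a linear isometry carrying $\Psi\cap\Omega$ onto a dihedral subsystem $\Psi_0$ of $\Phi_X$. This isometry sends $H$ to a half-plane $H_0$ whose boundary contains no root of $\Psi_0$. The roots of $\Psi_0$ in $H_0$, in angular order, are $\theta(\gamma_1),\dots,\theta(\gamma_k)$. They form a fan of $\Phi_X$, so (3.2) is a defining relation of $\mathrm{PVA}[\Gamma_X]$.

We have thus defined a homomorphism $\rho:\mathrm{PVA}[\Gamma]\to\mathrm{PVA}[\Gamma_X]$. By Lemma 2.3, the group $W'$ preserves $\Omega$ and its complement, and
$$\rho(w\zeta_\beta w^{-1})=\varrho(w)\,\rho(\zeta_\beta)\,\varrho(w)^{-1}\quad\text{for all }w\in W',\ \beta\in\Phi.$$
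Hence $\rho$ and $\varrho$ combine into a homomorphism
$$\rho:\ \pi_P^{-1}(W')=\mathrm{PVA}[\Gamma]\rtimes W'\longrightarrow\mathrm{PVA}[\Gamma_X]\rtimes W_X=\mathrm{VA}[\Gamma_X].$$
Its domain has finite index in $\mathrm{VA}[\Gamma]$ and contains the image of $j$.

For $s\in X$ we have $\varrho(s)=s$ and $\theta(\alpha_s)=\alpha_s$. Therefore $\rho\circ j$ fixes $\tau_s$ and $\tau_s\sigma_s$. These elements generate $\mathrm{VA}[\Gamma_X]$, so $\rho\circ j=\mathrm{id}$. ∎

**Corollary 3.3.** *Let $\Delta$ be a prime Coxeter graph of spherical type, and let $f:A[\Delta]\to H$ be a homomorphism to an arbitrary group. The following conditions are equivalent.*

- (a) *$f$ virtually extends to $\mathrm{VA}[\Delta]$.*
- (b) *$f$ virtually extends to $\mathrm{VA}[\Gamma]$ for every Coxeter graph $\Gamma$ having $\Delta$ as a full subgraph.*
- (c) *$f$ virtually extends to $A[\Gamma]$ for every Coxeter graph $\Gamma$ having $\Delta$ as a full subgraph.*

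*In particular, the parabolic subgroups of type $\Delta$ are virtual retracts in all Artin groups if and only if $A[\Delta]$ is a virtual retract of $\mathrm{VA}[\Delta]$.*

*Proof.* Assume (a), and let $f':G\to H$ extend $f$ to a finite index subgroup $G$ of $\mathrm{VA}[\Delta]$. The subgroup $\rho^{-1}(G)$ has finite index in $\mathrm{VA}[\Gamma]$ and contains $A[\Delta]$. On it, $f'\circ\rho$ extends $f$. This proves (b).

Intersecting with $A[\Gamma]$ shows that (b) implies (c).

Assume (c). Since $W[\Delta]$ is finite, its root system is finite. By Theorem 3.1(2), $\mathrm{KVA}[\Delta]$ is therefore the Artin group of a finite Coxeter graph having $\Delta$ as a full subgraph. So $f$ virtually extends to $\mathrm{KVA}[\Delta]$. This subgroup has finite index in $\mathrm{VA}[\Delta]$, which gives (a).

The last assertion is the case $f=\mathrm{id}$, since a conjugate of a virtual retract is a virtual retract. ∎

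**Example.** For $\Delta=A_{n-1}$ we have $A[\Delta]=B_n$ and $\mathrm{VA}[\Delta]=\mathrm{VB}_n$. Let $U$ be a finite dimensional vector space, and let $c\in\mathrm{GL}(U\otimes U)$ satisfy
$$(c\otimes1)(1\otimes c)(c\otimes1)=(1\otimes c)(c\otimes1)(1\otimes c).$$
The resulting action of $B_n$ on $U^{\otimes n}$ extends to $\mathrm{VB}_n$, with the $\tau_i$ permuting the tensor factors. By Corollary 3.3 it virtually extends to any Artin group $A[\Gamma]$ having $B_n$ as a parabolic subgroup. Inducing the extension gives a finite dimensional representation of $A[\Gamma]$ whose restriction to $B_n$ has $U^{\otimes n}$ as a direct summand.

## 4. Profinite topology

A group $G$ *induces the full profinite topology* on a subgroup $K$ if every finite index subgroup of $K$ contains $K\cap G'$ for some finite index subgroup $G'$ of $G$. Equivalently, the map of profinite completions $\widehat K\to\widehat G$ is injective. This does not follow from residual finiteness of $G$. For example, by the congruence subgroup property, $\mathrm{SL}_3(\mathbb Z)$ does not induce the full profinite topology on $\mathrm{SL}_2(\mathbb Z)$.

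Let $F_n$ be the free group on $x_1,\dots,x_n$. In Artin's action, the generator $\sigma_i$ of $B_n$ sends $x_i$ to $x_ix_{i+1}x_i^{-1}$, sends $x_{i+1}$ to $x_i$, and fixes the other $x_k$. We use the congruence subgroup property for braid groups.

**Theorem 4.1** (Diaz–Donagi–Harbater [DDH], Asada [Asa]; see also [McR]). *Every finite index subgroup of $B_n$ contains the kernel of $B_n\to\mathrm{Aut}(F_n/L)$ for some characteristic subgroup $L$ of finite index in $F_n$.*

**Remark.** This theorem is often stated as the injectivity of $\widehat{P_n/Z}\to\mathrm{Out}(\widehat{F_n})$, where $P_n$ is the pure braid group and $Z$ is its centre. The form above follows from that one. Indeed, $P_n\cong Z\times P_n/Z$, and a generator of $Z$ acts as conjugation by $(x_1\cdots x_n)^{\pm1}$. For $n\ge2$, this element topologically generates a copy of $\widehat{\mathbb Z}$ in the centreless group $\widehat{F_n}$. Finally, $P_n$ is the kernel of the action of $B_n$ on $H_1(F_n;\mathbb Z/2)$.

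**Theorem 4.2.** *Let $\Gamma$ be any Coxeter graph. Let $K$ be a parabolic subgroup of $A[\Gamma]$ of type $\Gamma_X$, where every connected component of $\Gamma_X$ is of type $A$. Then every homomorphism from $K$ to a finite group virtually extends to $A[\Gamma]$ and to $\mathrm{VA}[\Gamma]$. In particular, the maps*
$$\widehat K\to\widehat{A[\Gamma]}\qquad\text{and}\qquad\widehat K\to\widehat{\mathrm{VA}[\Gamma]}$$
*are injective.*

*Proof.* After conjugating, we may assume that $K=A[\Gamma_X]=B_{n_1}\times\cdots\times B_{n_\ell}$. Then $\mathrm{VA}[\Gamma_X]=\mathrm{VB}_{n_1}\times\cdots\times\mathrm{VB}_{n_\ell}$.

Let $f:K\to H$ be a homomorphism to a finite group. By Theorem 4.1, for each $i$ there is a characteristic subgroup $L_i$ of finite index in $F_{n_i}$ such that $f$ is trivial on the kernel of $B_{n_i}\to\mathrm{Aut}(F_{n_i}/L_i)$.

Artin's action extends to $\mathrm{VB}_n$, with $\tau_k$ exchanging $x_k$ and $x_{k+1}$ [FRR]. So we have a homomorphism to a finite group
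$$\mathrm{VA}[\Gamma_X]\longrightarrow\prod_{i=1}^{\ell}\mathrm{Aut}(F_{n_i}/L_i).$$
Its kernel $C$ satisfies $C\cap K\subset\ker f$. The subgroup $CK$ has finite index in $\mathrm{VA}[\Gamma_X]$, and the composition
$$CK\longrightarrow CK/C\cong K/(C\cap K)\longrightarrow H$$
extends $f$. The graph $\Gamma_X$ is prime of spherical type, so Corollary 3.3 gives the first assertion.

The kernel of a virtual extension of $f$ has finite index in the ambient group and meets $K$ in $\ker f$. This gives the second assertion. ∎

## 5. Parabolic subgroups that are virtual retracts

**Theorem 5.1.** *Let $\Gamma$ be any Coxeter graph. Let $K$ be a parabolic subgroup of $A[\Gamma]$ of type $\Gamma_X$, where every connected component of $\Gamma_X$ is $A_n$ with $n\le5$, or $I_2(p)$ with $p\ge 5$ prime. Then $K$ is a virtual retract of $A[\Gamma]$ and of $\mathrm{VA}[\Gamma]$.*

The proof rests on two lemmas. The first uses half-twists along the edges of a planar graph, as in Sergiescu [Ser]. We denote by $K_n$ the complete graph on $\{1,\dots,n\}$.

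**Lemma 5.2.** *If $K_n$ has a finite covering which is a planar graph, then $B_n$ is a virtual retract of $\mathrm{VB}_n$.*

*Proof.* The roots of $A_{n-1}$ are indexed by the ordered pairs $(i,j)$ with $i\ne j$. By Theorem 3.1(2), the finite index subgroup $\mathrm{KVB}_n=\mathrm{KVA}[A_{n-1}]$ of $\mathrm{VB}_n$ has generators $\delta_{i,j}$ and relations
$$\delta_{i,j}\delta_{k,l}=\delta_{k,l}\delta_{i,j},\qquad\delta_{i,j}\delta_{j,k}\delta_{i,j}=\delta_{j,k}\delta_{i,j}\delta_{j,k},$$
where distinct letters stand for distinct indices. Moreover, $\sigma_i=\delta_{i,i+1}$.

Embed the covering graph in the interior of a disc $D$, and let $Y$ be its vertex set. Let $\mathrm{Mod}(D,Y)$ be the mapping class group of $D$ with marked set $Y$ and boundary fixed pointwise. The lifts of an edge $e$ of $K_n$ are pairwise disjoint arcs. We denote by $h_e$ the product of the positive half-twists along these arcs.

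If two edges $e,e'$ are disjoint, then so are their lifts, and $h_e$ commutes with $h_{e'}$. If they share exactly one vertex, then $e\cup e'$ is a tree, so its preimage is a disjoint union of copies of $e\cup e'$. The two half-twists in each copy satisfy the braid relation, and half-twists from different copies commute. Hence $h_eh_{e'}h_e=h_{e'}h_eh_{e'}$. It follows that $\delta_{i,j}\mapsto h_{\{i,j\}}$ defines a homomorphism
$$h:\mathrm{KVB}_n\to\mathrm{Mod}(D,Y).$$

The preimage of the path $1,2,\dots,n$ is likewise a disjoint union of copies of this path. Choose one copy $\Lambda$, with vertex set $Y_0$. The subgroup
$$G=\{g\in\mathrm{KVB}_n\mid h(g)(Y_0)=Y_0\}$$
has finite index and contains $B_n$. Forgetting the points of $Y\setminus Y_0$ gives a homomorphism $h_0:G\to\mathrm{Mod}(D,Y_0)$.

A half-twist along an edge of another copy is supported in a disc disjoint from $Y_0$, so it becomes trivial. Thus $h_0(\sigma_i)$ is the half-twist along the $i$-th edge of $\Lambda$. Since $\Lambda$ is an embedded arc through all the points of $Y_0$, these half-twists are standard generators of $\mathrm{Mod}(D,Y_0)\cong B_n$. So $h_0$ restricts to an isomorphism on $B_n$. Composing $h_0$ with the inverse of this isomorphism gives a retraction $G\to B_n$. ∎

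**Lemma 5.3.** *If $p$ is odd and $p\ge3$, then $A[I_2(p)]$ is a retract of $\mathrm{KVA}[I_2(p)]$.*

*Proof.* Write $p=2l+1$, $a=\sigma_s$ and $b=\sigma_t$. Define elements $a_k$, $k\in\mathbb Z$, by
$$a_0=a,\qquad a_1=b,\qquad a_{k+2}=(ab)^{-1}a_k(ab).$$
The defining relation $(ab)^la=b(ab)^l$ gives $a_p=a_0$. Since $a_ka_{k+1}=ab$ for all $k$, it follows that $a_{k+p}=a_k$ for all $k$. Each pair $(a_k,a_{k+1})$ is conjugate to $(a,b)$ or to $(b,b^{-1}ab)$, so it satisfies the Artin relation of length $p$.

Number the roots $\beta_i$, $i\in\mathbb Z/2p$, in angular order, with $\beta_0=\alpha_s$ and $\beta_{p-1}=\alpha_t$. By Theorem 3.1(2), the pair $\{\beta_i,\beta_j\}$ has label $p$ if $i-j=\pm(p-1)$, and label $\infty$ otherwise. The pairs with finite label therefore form two disjoint cycles of length $p$, one on the even indices and one on the odd indices.

Send $\delta_{\beta_{k(p-1)}}$ to $a_k$ for $k\in\mathbb Z/p$, and send the generators of odd index to $1$. This respects all the relations and fixes $a$ and $b$. ∎

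*Proof of Theorem 5.1.* The quotient of the graph of the icosahedron by the antipodal map is $K_6$. Taking preimages of subgraphs, we see that $K_n$ has a planar double covering for every $n\le6$.

By Lemmas 5.2 and 5.3, $A[\Delta]$ is then a virtual retract of $\mathrm{VA}[\Delta]$ for every connected component $\Delta$ of $\Gamma_X$. Both $A[\Gamma_X]$ and $\mathrm{VA}[\Gamma_X]$ are direct products over these components, so $A[\Gamma_X]$ is a virtual retract of $\mathrm{VA}[\Gamma_X]$. The graph $\Gamma_X$ is prime of spherical type, and we conclude by Corollary 3.3. ∎

**Remark.** A finite simple planar graph has a vertex of degree at most $5$, so Lemma 5.2 cannot apply when $n\ge7$. We do not know whether $B_n$ is a virtual retract of $\mathrm{VB}_n$ in that range. By Corollary 3.3, a positive answer would carry over to all Artin groups. A negative answer would exhibit a parabolic subgroup of the Artin group $\mathrm{KVB}_n$ that is not a virtual retract.
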